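# Decimation of the O(N) σ-model with an arbitrary scale factor: one loop action, error bounds and locality

Claude

*Autonomous unpublished manuscript*

**Abstract**

We carry out the decimation transformation of the lattice $O(N)$ σ-model for every dimension $d$, every scale factor $\eta\ge2$ and every $N\ge2$. The decimated action is found at tree level and at one loop, up to four derivatives. This extends, and partly corrects, the tree level result of Kushnir and Rosenstein for $d=\eta=2$. We then prove that the expansion approximates the exact transformation: for slowly varying retained spins the remainder after $k$ terms is at most $(Ckg)^k$ per site, in any volume. At small coupling $g$ the exact action is exponentially local at these configurations, and also at almost every configuration. An expression of finite range therefore reproduces the exact force on a retained spin up to $e^{-c/g}$, outside an event of probability $e^{-c/g}$. In $d=2$ the one loop coupling runs with the scale $\eta\sqrt{\log\eta}$.

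PACS number(s): 05.50.+q

## 1. Introduction

A renormalization group (RG) transformation replaces a lattice model by an equivalent one with fewer variables. To use it, one needs to know the new action and the error made in truncating it. For constrained spins in more than one dimension both are hard to obtain.

Most of the work since Polyakov's calculation [1] has concerned block averages. Hasenfratz and Niedermayer [2] obtained the fixed point action from a saddle point equation and studied its one loop correction. Bartels, Mack and Palma [3] computed the one loop block spin action analytically. Balaban [4] developed a rigorous low temperature RG, and the associated variational problem for σ-models was treated in [5]. Rigorous expansions of ordinary correlation functions were given in [6].

Decimation keeps some of the original spins and integrates out the rest. Let $\mathcal L=(\mathbb Z/\eta n\mathbb Z)^d$ with $n\ge3$. Let $\mathcal L^*$ consist of the sites whose coordinates are all divisible by $\eta$, and put $\mathcal D=\mathcal L\setminus\mathcal L^*$. For unit vectors $S_x\in\mathbb R^N$, with $S_X=s_X$ fixed on $\mathcal L^*$, the decimated action $A$ is defined by

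$$
e^{-A(s)}\propto\int\prod_{x\in\mathcal D}dS_x\;e^{-E(S)/g},\qquad E(S)=\frac12\sum_{\langle xy\rangle}|S_x-S_y|^2. \tag{1}
$$

We normalize $A$ to vanish on constant configurations.

Kushnir and Rosenstein [7] constructed a diagrammatic expansion of (1). For $d>1$ they evaluated it at tree level for $d=\eta=2$, and found two vanishing coefficients which they could not explain. They proposed the method as a source of controlled approximations, but did not estimate its remainder. We know of no later extension of their calculation.

There is a real obstacle to such an estimate, because an RG transformation need not produce a local action [8]. This failure occurs for (1) itself at $N=d=\eta=2$ and small $g$ [9]. For the low temperature Ising model, locality is recovered on a set of full measure [10]. We have not found a corresponding theorem for the decimated $O(N)$ model with general $N$.

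In this paper we obtain three results, each for all $d$, $\eta$ and $N$:

1. the tree level and one loop actions up to four derivatives (Theorem 1);
2. a bound on the remainder at every order, uniform in the volume (Theorem 2);
3. exponential locality of the exact action, at slowly varying and at typical configurations (Theorem 3).

Section 2 collects facts about free fields, and section 3 sums the tree and one loop diagrams in closed form. The three theorems are derived in sections 4, 5 and 6. Section 7 checks the formulas on the chain, and section 8 treats $d=2$. Three longer estimates are placed in the Appendices.

The letters $C,c$ denote positive constants depending only on $d,\eta,N$. Lattice distances are taken in the maximum norm.

## 2. Free fields on the decorated lattice

Let $(Lf)_x=\sum_{y\sim x}(f_x-f_y)$, with symbol $\hat k^2=\sum_\mu4\sin^2(k_\mu/2)$. Let $L_{\mathcal D}$ be its restriction to $\mathcal D$. The internal propagator is $D=L_{\mathcal D}^{-1}$, extended by zero to $\mathcal L^*$. We write $\operatorname{tr}$ for the trace per site of the infinite fine lattice.

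At coarse momentum $K$ put $G_m=\eta^{-d}/\hat k^2$, where $k=(K+2\pi m)/\eta$ and $m\in(\mathbb Z/\eta\mathbb Z)^d$. The Schur formula of [7] expresses $D$ at this momentum as $L^{-1}$ minus a term of rank one. Its trace is

$$
\operatorname{tr}D=\int_{-\pi}^{\pi}\frac{d^dK}{(2\pi)^d}\left[\sum_mG_m-\frac{\sum_mG_m^2}{\sum_mG_m}\right]. \tag{2}
$$

We also need the periodic Green function of one cell,

$$
G(x)=\eta^{-d}\sum_{k=2\pi m/\eta\ne0}\frac{e^{ikx}}{\hat k^2},\qquad\gamma=G(0). \tag{3}
$$

The function $u_x=\eta^d(\gamma-G(x))$ vanishes on $\mathcal L^*$ and satisfies $Lu=1$ on $\mathcal D$. Hence $u_x=\sum_yD_{xy}$. Its mean is $\eta^d\gamma$, and $u\ge1/(2d)$ on $\mathcal D$. Its maximum $U$ is the largest row sum of $D$, so $L_{\mathcal D}\ge1/U$.

Since $\sum_{y\sim x}u_y=2du_x-1$ on $\mathcal D$, we can fix $\alpha\in(1,2]$ and $q\in(0,1)$ such that

$$
\frac{\alpha}{2d}\sum_{y\sim x}u_y\le q\,u_x,\qquad x\in\mathcal D. \tag{4}
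$$

Let $\lambda$ be a diagonal matrix with $0\le\lambda_x\le2d(1-1/\alpha)$. By (4), the $j$-th term in the hopping expansion of $(L_{\mathcal D}-\lambda)^{-1}$ has row sums at most $Cq^j$. Therefore

$$
0\le(L_{\mathcal D}-\lambda)^{-1}_{xy}\le Cq^{|x-y|}. \tag{5}
$$

## 3. General method: background field and determinant

Call $s$ *$\delta$-smooth* if $|s_X-s_Y|<\delta$ for all neighbouring points of $\mathcal L^*$. For such $s$ put $\tilde s_x=s_{\eta\lfloor x/\eta\rfloor}$. For an unconstrained field $f:\mathcal L\to\mathbb R^N$ define

$$
\lambda[f]_x=\frac12\sum_{y\sim x}|f_x-f_y|^2,\qquad \mathcal Tf=\tilde s+D\big(\lambda[f]f-L\tilde s\big).
$$

Consider the fields equal to $s$ on $\mathcal L^*$ with $\|f-\tilde s\|_\infty\le(2dU+1)\delta$. We have $\|DL\tilde s\|_\infty\le2dU\delta$. On this set $\lambda[f]f$ is $O(\delta^2)$ and has Lipschitz constant $O(\delta)$. So for $\delta\le\delta_0$, with $\delta_0$ independent of $n$, the map $\mathcal T$ sends the set into itself and contracts distances by a factor $1/2$.

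The fixed point $\Psi$ satisfies $L\Psi=\lambda\Psi$ on $\mathcal D$, where $\lambda=\lambda[\Psi]=O(\delta^2)$. It also satisfies the constraint. Indeed, the identity $L|f|^2=2f\cdot Lf-2\lambda[f]$ gives

$$
(L_{\mathcal D}-2\lambda)(|\Psi|^2-1)=0,
$$

and this operator is invertible for small $\delta_0$.

Put $M=L_{\mathcal D}-\lambda$ and $\Gamma=M^{-1}$. We take $\delta_0$ so small that $M\ge1/(2U)$ and (5) applies to $\Gamma$. For any configuration $S$ in (1), the difference $\phi=S-\Psi$ obeys

$$
\Psi_x\cdot\phi_x=-\tfrac12|\phi_x|^2. \tag{6}
$$

Thus $(\phi,L\Psi)=-\frac12\sum_x\lambda_x|\phi_x|^2$, and we obtain the exact identity

$$
E(S)=E(\Psi)+\tfrac12(\phi,M\phi). \tag{7}
$$

This is the lattice version of a familiar identity for harmonic maps into spheres. It shows that $\Psi$ is the unique minimum and is nondegenerate. At fixed $n$, Laplace's method gives the loop expansion

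$$
gA(s)\sim\sum_{j\ge0}g^jA_j(s),\qquad A_0=E(\Psi). \tag{8}
$$

Up to a constant, $A_1$ is half the logarithm of the determinant of $M\otimes1_N$ restricted to fields orthogonal to $\Psi_x$ at each site. By Jacobi's identity for complementary minors, this determinant equals

$$
(\det M)^N\det\big[\Gamma_{xy}\,\Psi_x\cdot\Psi_y\big].
$$

With $\Xi_{xy}=\frac12\Gamma_{xy}|\Psi_x-\Psi_y|^2$, the last matrix is $\Gamma-\Xi$. Hence

$$
A_1=\frac{N-1}2\operatorname{Tr}\log(1-D\lambda)+\frac12\operatorname{Tr}\log(1-M\Xi). \tag{9}
$$

This formula contains the one loop diagrams with any number of legs.

## 4. Weak coupling expansion to one loop and four derivatives

Fix a smooth map from the unit torus to the sphere, and let $\sigma(x)$ be its value at $x/(\eta n)$. Take $s$ to be the restriction of $\sigma$ to $\mathcal L^*$. Each derivative $\partial_\mu=\partial/\partial x_\mu$ is then of order $1/n$. Error terms in this section may depend on the map. Put

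$$
m_{\mu\nu}=\partial_\mu\sigma\cdot\partial_\nu\sigma,\qquad e=\sum_\mu m_{\mu\mu},\qquad\tau=\Delta\sigma+e\sigma.
$$

The continuum equation of motion is $\tau=0$. In general $\tau\perp\sigma$ and $|\tau|^2=|\Delta\sigma|^2-e^2$.

**The background field.** Let $v^\mu_x=u_{x+\mu}-u_{x-\mu}$ and $\chi^\mu=Dv^\mu$. Both are $\eta$-periodic. Consider

$$
f=\sigma+u\,\tau+\sum_\mu\chi^\mu\nabla_\mu\tau,\qquad \nabla_\mu\tau=\partial_\mu\tau+(\partial_\mu\sigma\cdot\tau)\sigma. \tag{10}
$$

This field equals $s$ on $\mathcal L^*$. On $\mathcal D$, Taylor expansion gives

$$
Lf=-\Delta\sigma+\tau-\sum_\mu v^\mu\partial_\mu\tau+\sum_\mu v^\mu\nabla_\mu\tau+O(n^{-4}),
$$

$$
\lambda[f]=e+\sum_\mu v^\mu\,\partial_\mu\sigma\cdot\tau+O(n^{-4}).
$$

Hence $f-\mathcal Tf=D(Lf-\lambda[f]f)=O(n^{-4})$. By the contraction property, $\Psi=f+O(n^{-4})$.

**Weighted bond energies.** For a bond $b=(x,x+\mu)$ put $\varepsilon_b=\frac12|\Psi_{x+\mu}-\Psi_x|^2$. Let $d_bu$ and $\bar u_b$ be the difference and the average of $u$ on $b$. With smooth functions evaluated at the midpoint of $b$, (10) gives

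$$
\begin{aligned}
\varepsilon_b={}&\tfrac12|\partial_\mu\sigma|^2+\tfrac1{24}\partial_\mu\sigma\cdot\partial_\mu^3\sigma+(d_bu)\,\partial_\mu\sigma\cdot\tau+\tfrac12(d_bu)^2|\tau|^2\\
&+\bar u_b\,\partial_\mu\sigma\cdot\partial_\mu\tau+\sum_\nu(d_b\chi^\nu)\,\partial_\mu\sigma\cdot\partial_\nu\tau+O(n^{-5}).
\end{aligned}
$$

We sum this against an $\eta$-periodic weight $w_b$ with hypercubic symmetry. A periodic factor multiplying a smooth function can be replaced by its mean, and the sum by an integral. The error is smaller than any power of $1/n$.

The term linear in $d_bu$ and the terms with $\nu\ne\mu$ have zero mean, by reflection symmetry. Moreover $\int\sum_\mu\partial_\mu\sigma\cdot\partial_\mu\tau=-\int|\tau|^2$. Writing $[\,\cdot\,]$ for the mean over bonds in direction 1, we find

$$
\sum_bw_b\varepsilon_b=[w]\,I+B(w)\int|\tau|^2+O(n^{d-5}), \tag{11}
$$

where

$$
I=\int\Big(\frac e2-\frac1{24}\sum_\mu|\partial_\mu^2\sigma|^2\Big),\qquad B(w)=\Big[w_b\Big(\frac d2(d_bu)^2-\bar u_b-d_b\chi^1\Big)\Big]. \tag{12}
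$$

**Tree level.** Take $w=1$. The mean of $d_b\chi^1$ vanishes. Summation by parts shows that $d\,[(d_bu)^2]$ is the mean of $uLu=u$. Thus $B(1)=-\frac12\eta^d\gamma$.

**One loop.** By (5), the matrices $D\lambda$ and $M\Xi$ have absolute row sums $O(n^{-2})$. Expand (9) to second order, using

$$
\Gamma=D+D\lambda D+O(n^{-4}),\qquad \operatorname{Tr}M\Xi=-2\sum_{\langle xy\rangle}\Gamma_{xy}\varepsilon_{xy}.
$$

The result is

$$
A_1=-\sum_bw_b\varepsilon_b-\frac{N-1}4\sum_{x,y}D_{xy}^2\lambda_x\lambda_y+\sum_{\langle xy\rangle}(D\lambda D)_{xy}\varepsilon_{xy}-\frac14\operatorname{Tr}(L\Xi)^2+O(n^{d-6}),
$$

with the weight

$$
w_{xy}=\tfrac12(N-1)(D_{xx}+D_{yy})-D_{xy}. \tag{13}
$$

The first sum is given by (11). The other three are already of fourth order. In them we may replace $\lambda$ by $e$, $\varepsilon_b$ by $\frac12m_{\mu\mu}$, and $\Xi$ by $\frac12\sum m_{\mu\nu}D^{\mu\nu}$, where

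$$
D^{\mu\nu}_{xy}=(x-y)_\mu(x-y)_\nu D_{xy}.
$$

By (5), the smooth factors in each term may be evaluated at a single point, and $D$ may be taken on the infinite lattice. The total error is $O(n^{d-5})$.

Finally, $LD=1$ on $\mathcal D$ implies

$$
[D_{xy}]=\operatorname{tr}D-\frac{1-\eta^{-d}}{2d},\qquad[(D^2)_{xy}]=\operatorname{tr}D^2-\frac{\operatorname{tr}D}{2d}.
$$

Collecting terms, we obtain the first result.

**Theorem 1.** *Up to errors $O(n^{d-5})$,*

$$
A_0=I-\frac{\eta^d\gamma}2\int|\tau|^2, \tag{14}
$$

$$
\begin{aligned}
A_1=-\rho I-\int\Big\{&B(w)|\tau|^2+\Big(\frac{N-3}4\operatorname{tr}D^2+\frac{\operatorname{tr}D}{4d}\Big)e^2\\
&+\frac1{16}\sum_{\mu\nu\mu'\nu'}m_{\mu\nu}m_{\mu'\nu'}\operatorname{tr}\big(LD^{\mu\nu}LD^{\mu'\nu'}\big)\Big\}.
\end{aligned} \tag{15}
$$

*Here $w$ is the weight (13), and*

$$
\rho=[w]=(N-2)\operatorname{tr}D+\frac{1-\eta^{-d}}{2d}.
$$

In units of the coarse lattice, the two-derivative term gives the one loop coupling

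$$
\frac1{g_\eta}=\eta^{d-2}\Big(\frac1g-\rho\Big). \tag{16}
$$

To compare with [7], we use Symanzik's basis [11], with derivatives now taken on the coarse lattice:

$$
\begin{aligned}
-A_0=\eta^{d-2}\sum_X\Big\{&\tfrac12s\cdot\Box s+c_5|\Box s|^2+(c_6-\tfrac1{24})\sum_\mu|\Box_\mu s|^2+c_7(s\cdot\Box s)^2\\
&+c_8\sum_\mu(s\cdot\Box_\mu s)^2+c_9\sum_{\mu\nu}(\partial_\mu s\cdot\partial_\nu s)^2+\dots\Big\}.
\end{aligned}
$$

Here $\Box_\mu$ is the second difference and $\Box=\sum_\mu\Box_\mu$. Equation (14) becomes

$$
c_5=-c_7=\frac{\eta^{d-2}\gamma}2,\qquad c_6=\frac1{24\eta^2},\qquad c_8=c_9=0. \tag{17}
$$

## 5. Remainder of the expansion

Laplace's method gives no control of (8) as the volume grows. We obtain that control by combining integration by parts with a moment bound, a strategy due to [6]. Because of (7), the identities here are polynomial and need no cutoff on the fields.

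Let $s$ be $\delta_0$-smooth and $g\le1$. Write $\langle\cdot\rangle$ for the normalized average over the internal spins in (1). Appendix A shows that $\langle e^{c|\phi_x|^2/g}\rangle\le C$. By Hölder's inequality, every monomial $\Phi$ of degree $p\ge1$ in the components of $\phi$ then satisfies

$$
|\langle\Phi\rangle|\le(Cpg)^{p/2}. \tag{18}
$$

Let $P_x$ be the projector orthogonal to $\Psi_x$. For $a\perp\Psi_x$, the vector field $(\Psi_x\cdot S_x)a-(a\cdot S_x)\Psi_x$ generates a rotation of $S_x$. Invariance of $dS_x$ and (7) give

$$
\langle\Phi\,T_x(M\phi)_x\rangle=g\Big\langle T_x\frac{\partial\Phi}{\partial\phi_x}\Big\rangle,\qquad T_xz=(1+\Psi_x\cdot\phi_x)P_xz-(\Psi_x\cdot z)P_x\phi_x.
$$

Combine this with the constraint (6) by introducing

$$
(J\phi)_x=P_x(M\phi)_x+(2d-\lambda_x)(1-P_x)\phi_x=(2d-\lambda_x)\phi_x-P_x\sum_{y\sim x}\phi_y.
$$

We get

$$
\langle\Phi\,(J\phi)_x\rangle=\langle\Phi\,Q_x(\phi)\rangle+g\Big\langle T_x\frac{\partial\Phi}{\partial\phi_x}\Big\rangle, \tag{19}
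$$

where $Q_x$ is a homogeneous quadratic polynomial, with bounded coefficients, in the fields at $x$ and its neighbours.

The hopping expansion gives $\|(J^{-1})_{xy}\|\le\Gamma_{xy}$, so $J^{-1}$ has bounded absolute row sums. Apply $J^{-1}$ to (19). The expectation of a monomial of degree $p\ge1$ becomes the expectation of a sum of three polynomials:

- one of degree $p+1$ and norm at most $C$;
- $g$ times one of degree $p-1$ and norm at most $Cp$;
- $g$ times one of degree $p-2$ and norm at most $Cp$.

The norm is the sum of the absolute values of the coefficients. The coefficients are independent of $g$ and continuous in $s$. The last two polynomials are absent when $p=1$.

Assign weight $p+2j$ to $g^j$ times a monomial of degree $p$. Start from a monomial of degree 1 or 2, and repeat the substitution in every nonconstant term of weight below $2k$. The first two branches raise the weight by one, and the third preserves it. The last two branches raise $j$ by one. The process therefore stops after at most $3k$ steps.

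What remains is a polynomial in $g$ of degree below $k$, plus terms of weight exactly $2k$. Among the latter, those containing $g^j$ have total norm at most $C^kk^j$. By (18) their sum is bounded by

$$
\sum_{j=0}^kC^k(kg)^j(Ckg)^{k-j}\le(C'kg)^k. \tag{20}
$$

So the first and second moments of $\phi$ have expansions with this remainder, uniformly in $n$ and $s$.

The force on a retained spin is

$$
F_X(s)=-g\nabla_XA=(1-s_Xs_X^T)\sum_{y\sim X}\langle S_y\rangle, \tag{21}
$$

where $\nabla_X$ is the gradient on the sphere and $y$ runs over the fine lattice neighbours of $X$. By (20), $F_X$ has such an expansion. Integrating it along short paths in $s$ and comparing with (8) identifies its coefficients as $-\nabla_XA_j$.

For the action itself, (7) gives

$$
\frac{\partial}{\partial g}\Big(A-\frac{A_0}g\Big)=-\frac1{2g^2}\Big(\langle(\phi,M\phi)\rangle_s-\langle(\phi,M\phi)\rangle_{s=\rm const}\Big).
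$$

The bracket is a sum of $O(|\mathcal L|)$ second moments. Its terms of order $g^0$ and $g^1$ vanish, because $A-A_0/g$ has the finite limit $A_1$ as $g\to0$. Integration from $0$ to $g$ completes the proof of the second result.

**Theorem 2.** *For every $n$, every $\delta_0$-smooth $s$, every $g\le1$ and every $k\ge2$,*

$$
\frac1{|\mathcal L|}\Big|gA-\sum_{j<k}g^jA_j\Big|\le(Ckg)^k,\qquad\Big|F_X+\sum_{j<k}g^j\nabla_XA_j\Big|\le(Ckg)^k. \tag{22}
$$

The internal spins are unrestricted here, so the bound includes all nonperturbative contributions. The retained spins may wind around the sphere.

## 6. Locality of the exact decimated action

In a large volume, a typical configuration is not smooth everywhere. We must therefore bound the influence of distant spins without assuming anything about them.

Let $\Omega_R=\{x\in\mathbb Z^d:|x|<\eta R\}$. Fix the retained spins $s$ in $\Omega_R$, and all the spins outside $\Omega_R$. This determines a joint law of the $2d$ neighbours of the origin. Let $\omega_R(s)$ be the largest total variation distance between two such laws, as the outside spins vary. By (21),

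$$
|F_0(s)-F_0(s')|\le4d\,\omega_R(s)\quad\text{if }s'=s\text{ in }\Omega_R. \tag{23}
$$

This holds even if $s$ and $s'$ live on different tori with $n>2R$.

**A local estimate.** Tile $\mathbb Z^d$ by blocks $\ell i+\{0,\dots,\ell-1\}^d$, where $\ell$ is the smallest multiple of $2\eta$ above $C_1\log(1/g)$. Blocks are adjacent if they touch, possibly at a corner. Let $B^+$ be the union of $B$ and its adjacent blocks.

Call $B$ *regular* if $s$ is $\delta$-smooth in $B^+$. Call a spin *tame* if $|S_x-\tilde s_x|\le tu_x$. In Appendix B we choose $t$, $\delta\le\delta_0$, $C_1$ and $g_0$ so that the following holds for $g\le g_0$.

**Lemma.** *Let $B$ be regular, and let $V\subset\mathcal D$ be a finite set containing $B\cap\mathcal D$. Consider two Gibbs measures in $V$ whose fixed spins in $B^+\setminus V$ agree and are tame. Their marginals on $B$ are at total variation distance at most $g$. In each measure, all spins of $B$ are tame with probability at least $1-g$.*

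**Coupling of two boundary conditions.** We use a block version of disagreement percolation [12]. Let $\Omega$ be the union of the blocks contained in $\Omega_R$. By conditioning, it suffices to compare two copies of the system with arbitrary spins outside $\Omega$.

Declare the blocks outside $\Omega$ *failed*. Call a block *active* if it is failed or adjacent to a failed block. As long as some unexamined inactive block is adjacent to an active one, examine the first such block $B$:

- If $B$ is irregular, declare it failed.
- If $B$ is regular, sample its spins in both copies, conditionally on the spins sampled so far, using a maximal coupling. Declare $B$ failed unless the two samples agree and are tame.

When $B$ is examined, $B^+$ contains no failed block. The Lemma therefore applies, and a regular block fails with conditional probability at most $2g$.

At the end, the unexamined inactive region borders only on blocks where the copies agree. By the Markov property, the coupling can be completed so that they agree on every inactive block.

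Each failed block in $\Omega$ lies within two block spacings of a block that failed earlier. So a disagreement next to the origin requires a chain of $r=\lfloor\eta R/(2\ell)\rfloor-1$ distinct failed blocks. The chain starts within two spacings of the block at the origin and has steps of at most two spacings. There are at most $5^{dr}$ such chains, and

$$
\omega_R(s)\le\sum_{\rm chains}\ \prod_{B\in\rm chain}\big(2g+\mathbf 1_{B\ \rm irregular}\big). \tag{24}
$$

If $s$ is $\delta$-smooth in $\Omega_R$, this is at most $(2\cdot5^dg)^r$.

**Typical configurations.** Let $\nu$ be the decimated probability measure, proportional to $e^{-A(s)}\prod ds_X$, with $n$ even. Gaussian domination [13] states that in the full model, for arbitrary vectors $j_{xy}$ on oriented bonds,

$$
\Big\langle\exp\sum_{\langle xy\rangle}j_{xy}\cdot(S_x-S_y)\Big\rangle_{\rm full}\le\exp\Big(\frac g2\sum_{\langle xy\rangle}|j_{xy}|^2\Big).
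$$

Choose a component and a sign on each of $p$ given bonds, and apply the exponential Chebyshev inequality. The probability that $|S_x-S_y|\ge\delta/\eta$ on all of them is at most $(2Ne^{-\delta^2/(2N\eta^2g)})^p$.

An irregular block has such a bond in $B^+$. Among any $p$ blocks, at least $p/3^d$ have disjoint sets $B^+$. Hence, for small $g$, the probability that all $p$ are irregular is at most

$$
(C\ell^de^{-c/g})^{p/3^d}\le g^p.
$$

The $\nu$-average of (24) is thus at most $(3\cdot5^dg)^r\le g^{r/2}$. Since $\ell\le C\log(1/g)$, we have the third result.

**Theorem 3.** *Let $g\le g_0$ and $R\ge C\log(1/g)$.*

*(a) If $s$ is $\delta$-smooth in $\Omega_R$, then $\omega_R(s)\le e^{-cR}$.*

*(b) For every even $n>2R$, $\int\omega_R\,d\nu\le e^{-cR}$.*

We note two consequences.

First, $\omega_R$ is a continuous function of finitely many spins, so (b) holds for every infinite volume limit $\nu$ of these measures. By the Borel–Cantelli lemma, almost every $s$ satisfies $\omega_R(s)\le e^{-cR/2}$ for all large $R$.

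Given the other retained spins and all spins outside $\Omega_R$, the density of the spin at the origin, at the value $z$, is proportional to

$$
\Big\langle\exp\Big(g^{-1}(z-s_0)\cdot\sum_{y\sim0}S_y\Big)\Big\rangle.
$$

This density changes by at most $e^{C/g}\omega_R(s)$ when the outside spins vary. The conditional law of $s_0$ under $\nu$ is an average of such densities. It is therefore quasilocal at almost every $s$, with an exponential rate. In the usual terminology, *$\nu$ is almost Gibbsian*. The example in [9] shows that "almost" cannot be dropped in general.

Second, suppose that $s$ is $\delta$-smooth on the closed cube $|X|\le\eta R$. Extend it by reflections to a smooth configuration $s^R$ on the torus with $n=4R$. Then (22), (23) and Theorem 3(a) give

$$
\Big|F_0(s)+\sum_{j<k}g^j\nabla_0A_j(s^R)\Big|\le(Ckg)^k+4de^{-cR}, \tag{25}
$$

whatever the spins outside the cube. For $k=R=\lfloor1/(3Cg)\rfloor$ and small $g$, the right side is at most $e^{-c'/g}$. By the Gaussian domination bound, the smoothness assumption fails with $\nu$-probability at most $e^{-c'/g}$. Both estimates are independent of the volume.

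## 7. A solvable case: the chain

For $d=1$, let $\theta$ be the angle between two neighbouring retained spins. The background field divides the arc between them into equal parts $\vartheta=\theta/\eta$.

The Hessian in the plane of the arc is $\cos\vartheta\,L_{\mathcal D}$. In each of the $N-2$ transverse directions it is tridiagonal, with entries $2\cos\vartheta$ and $-1$. Per coarse link, therefore,

$$
A_0=\eta(1-\cos\vartheta),\qquad A_1=\frac{N-2}2\log\frac{\sin\eta\vartheta}{\eta\sin\vartheta}+\frac{\eta-1}2\log\cos\vartheta. \tag{26}
$$

The constants entering Theorem 1 are

$$
\gamma=\frac{\eta^2-1}{12\eta},\qquad\operatorname{tr}D=\frac{\eta^2-1}{6\eta},\qquad\operatorname{tr}D^2=\frac{(\eta^2-1)(2\eta^2+7)}{180\eta}.
$$

Equation (17) gives $c_5+c_6=1/24$, as a nearest neighbour action requires. It also gives

$$
\eta A_0=1-\cos\theta+\frac{1-\eta^{-2}}{24}\theta^4+\dots,
$$

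in agreement with (26).

At one loop, both (15) and (26) have the quadratic term $-\frac12\rho\eta\vartheta^2$. In both, the coefficient of $N\vartheta^4$ is $-(\eta^4-1)/360$. For $\eta=2$, where $D^{11}=0$, both give the full quartic term $-(N-1)\vartheta^4/24$.

For $N=\eta=2$ the exact weight of a link is the Bessel function $I_0(2\cos\vartheta/g)$. The asymptotic series of its logarithm diverges factorially. The growth $k^k$ in (22) therefore cannot be improved in general.

## 8. The σ-model in two dimensions

For $d=\eta=2$, equation (3) gives $\gamma=\frac14(\frac14+\frac14+\frac18)=\frac5{32}$. Hence

$$
c_5=\frac5{64},\qquad c_6=\frac1{96},\qquad c_7=-\frac5{64},\qquad c_8=c_9=0. \tag{27}
$$

The quadratic kernel displayed in [7] agrees with this; the value $5/32$ quoted there for $c_5$ is $2c_5$. The quartic coefficients reported there are different: $c_7=c_8=0$ and $c_9=-5/64$.

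An exact solution decides between the two. For $N\ge4$ and $p=2\pi/(\eta n)$, take

$$
\sigma=\tfrac1{\sqrt2}(\cos px_1,\ \sin px_1,\ \cos px_2,\ \sin px_2,\ 0,\dots).
$$

Then $L\sigma=(2-2\cos p)\sigma$. For large $n$ the identity (7) shows that $\sigma$ is the minimizer, so $A_0=|\mathcal L|(1-\cos p)$. To order $p^4$ this equals $I$, and all the other quartic terms must cancel.

For this field $|\Delta\sigma|^2=e^2=p^4$, whereas $\sum m_{\mu\nu}^2=p^4/2$. The cancellation takes place with (27). It fails if $-5/64$ is assigned to $c_9$.

The zeros found in [7] can also be explained. In terms of the transverse components $\pi$, the leading part of $s\cdot\Box s$ is $-\sum_\mu|\partial_\mu\pi|^2$. Appendix C of [7] uses $\pi\cdot\Box\pi$ instead, which omits the longitudinal component. The vertices multiplying $c_7$ and $c_8$ there are thus not those of the $O(N)$ invariants.

When all flavour indices are equal, the true $c_7$ vertex coincides with the $c_9$ vertex. Matching the equal flavour amplitude of (27) in the basis of [7] must therefore give $c_7=c_8=0$ and $c_9=-5/64$. These are exactly the reported values.

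We turn to the one loop coupling. For $\eta=2$ the operator $L_{\mathcal D}$ has three bands,

$$
4,\qquad4\pm\sqrt{4+2\cos K_1+2\cos K_2}.
$$

Therefore

$$
\operatorname{tr}D=\frac1{16}+\int\frac{d^2K}{(2\pi)^2}\frac2{12-2\cos K_1-2\cos K_2}=\frac1{16}+\frac{\mathbf K(1/3)}{3\pi},
$$

where $\mathbf K(1/3)$ is the complete elliptic integral of the first kind with modulus $1/3$. Equation (16) becomes

$$
\frac1{g_2}=\frac1g-(N-2)\Big(\frac1{16}+\frac{\mathbf K(1/3)}{3\pi}\Big)-\frac3{16}\approx\frac1g-0.234\,(N-2)-\frac3{16}. \tag{28}
$$

For large $\eta$, Appendix C gives

$$
\frac1{g_\eta}=\frac1g-\frac{N-2}{4\pi}\log\Big(\frac{16}\pi\,\eta^2\log\eta\Big)-\frac14+O\Big(\frac1{\log\eta}\Big). \tag{29}
$$

The coefficient of $\log\eta$ is Polyakov's [1]. The additional $\log\log\eta$ appears because a point pins a two dimensional field only weakly. The internal modes acquire a squared mass $1/(\eta^2\gamma)$, so they extend to distances of order $\eta\sqrt{\log\eta}$.

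## 9. Conclusion

We have computed the decimated action of the $O(N)$ model through one loop and four derivatives, for any dimension and scale factor. We have also shown that perturbative decimation is a controlled approximation. Its error can be made exponentially small in $1/g$, uniformly in the volume, and the configurations at which locality fails have measure zero. This supplies an error estimate for the weak coupling step in schemes such as the double expansion [14].

The estimates concern one transformation at fixed $\eta$. Their constants depend on $\eta$, and we have not evaluated them numerically. In particular, (29) describes the one loop coefficient and does not bound the higher orders uniformly as $\eta\to\infty$. Such a bound would presumably require a multiscale analysis like that of [4].

## Appendix A. Moment bound

Let $s$ be $\delta_0$-smooth, $g\le1$ and $V\subset\mathcal D$. Fix the spins in $\mathcal D\setminus V$ arbitrarily, and let $\langle\cdot\rangle_V$ be the Gibbs average in $V$. We show that there are constants $a>0$ and $\kappa<1$ such that, for $x\in V$,

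$$
\big\langle e^{a|\phi_x|^2/g}\big\rangle_V\le C\exp\Big(\frac Cg\sum_{y\notin V}\kappa^{|x-y|}|\phi_y|^2\Big). \tag{30}
$$

Section 5 uses the case $V=\mathcal D$. The argument is a probabilistic form of Widman's hole filling [15].

Let $C_r$ be the cube of radius $r$ about $x$, and put

$$
Y_r=\frac1g\sum_{y\in C_r\cap V}|\phi_y|^2,\qquad Z_r=\frac1g\sum_{y\in C_{r+1}\setminus V}|\phi_y|^2,\qquad W_r=Y_{r+1}-Y_r+Z_r.
$$

Condition on all spins outside $C_r\cap V$. By (7), the conditional weight is $e^{-H}$, where $H$ is $(\phi,M\phi)/(2g)$ restricted to $C_r\cap V$, plus a boundary term of modulus at most $2d\sqrt{Y_rW_r}$.

Since $1/(2U)\le M\le4d$, the choice $a=1/(16U)$ gives

$$
2aY_r-8d^2UW_r\le H\le3dY_r+dW_r.
$$

For each fixed $c>0$, the integral $\int dS_y\,e^{-c|\phi_y|^2/g}$ lies between two constant multiples of $g^{(N-1)/2}$. The conditional average of $e^{aY_r}$ is therefore at most $C^{|C_r|}e^{bW_r}$, with $b=8d^2U+d$. Hence

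$$
\big\langle\exp\{(a+b)Y_r-bY_{r+1}-bZ_r\}\big\rangle_V\le C^{(2r+1)^d}.
$$

Put $\kappa=b/(a+b)$ and apply Hölder's inequality with weights $(1-\kappa)\kappa^r$, $r\ge0$. The sequence $Y_r$ is bounded, so the terms containing it telescope to $aY_0$. The sum $\sum_r\kappa^r(2r+1)^d$ converges. The terms $Z_r$ are not random, and they produce the exponential on the right of (30).

## Appendix B. Proof of the Lemma

The proof combines (30) with Dobrushin's contraction argument, in the spirit of [16].

Let $\Lambda_r$ be the set of sites within distance $r$ of $B$, so that $B^+=\Lambda_\ell$. By conditioning on further spins, we may assume $V\subset\Lambda_{\ell-1}$. The fixed spins then agree and are tame in $\Lambda_{\ell-1}\setminus V$.

The measures no longer depend on the retained spins outside $B^+$. We replace those by a smooth periodic extension obtained by reflections, so that (30) applies. Put $\psi=S-\tilde s$ and $h_x=\sum_{y\sim x}S_y$.

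**1. An iteration.** Let $0\le f\le2$ on $\Lambda_{\ell/2}$. Suppose that $f\le t'u$ on $\Lambda_{\ell/2}\setminus V$, and

$$
f_x\le\frac\alpha{2d}\sum_{y\sim x}f_y+\epsilon\qquad\text{on }V\cap\Lambda_{\ell/2-1}. \tag{31}
$$

By (4), the numbers $z_r=\max_{\Lambda_r\cap\mathcal D}f/u$ satisfy

$$
z_r\le\max(t',\,qz_{r+1}+2d\epsilon),\qquad z_{\ell/2}\le4d.
$$

Consequently there is a constant $C_2$ such that

$$
f\le t'u\ \text{ on }\Lambda_1\qquad\text{whenever}\quad t'\ge C_2(\epsilon+q^{\ell/2}). \tag{32}
$$

**2. One spin in a field.** Given the other spins, $S_x$ has the law $\mu_h\propto e^{h\cdot S/g}dS$ with $h=h_x$. Put $\hat h=h/|h|$. The density is proportional to $e^{-|h||S-\hat h|^2/(2g)}$, so for $|h|\ge1$

$$
\mu_h(|S-\hat h|>\delta)\le Ce^{-\delta^2/(4g)}. \tag{33}
$$

For $|h|,|h'|\ge1$, the laws $\mu_h$ and $\mu_{h'}$ have a coupling with

$$
\mathbb E|S-S'|\le\Big(\frac1{\min(|h|,|h'|)}+C\sqrt g\Big)|h-h'|. \tag{34}
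$$

To see this, first rotate $\hat h$ into $\hat h'$. Every point moves by at most $|\hat h-\hat h'|\le|h-h'|/\min(|h|,|h'|)$.

Then change the length of the field. The laws of the polar angle $\theta$ are stochastically ordered in $|h|$. A monotone coupling at equal azimuth therefore costs at most the change in the mean of $\theta$. The derivative of this mean with respect to $|h|$ is $g^{-1}\operatorname{Cov}(\theta,\cos\theta)=O(\sqrt g)$. This proves (34).

**3. A rough bound.** Suppose $\delta\le t$. The fixed spins in $\Lambda_{\ell-1}$ satisfy $|\phi_y|\le Ct$, and the other fixed spins are at distance at least $\ell/2$ from $\Lambda_{\ell/2}$. For large $\ell$, the right side of (30) is thus at most $Ce^{Ct^2/g}$ on $V\cap\Lambda_{\ell/2}$.

By Chebyshev's inequality there is a constant $C_3$, independent of $t$ and $\delta$, such that the event

$$
|\psi_x|\le C_3t\quad\text{for all }x\in\Lambda_{\ell/2} \tag{35}
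$$

fails with probability at most $C\ell^de^{-t^2/g}$. On this event, for $x\in V\cap\Lambda_{\ell/2-1}$,

$$
|h_x-2d\tilde s_x|\le\sum_{y\sim x}|\psi_y|+2d\delta\le2d(C_3+1)t.
$$

Fix $t$ so small that $1-(C_3+1)t>1/\alpha$. On the event (35) we then have $|h_x|\ge2d/\alpha\ge1$. For small $g$, the prefactor in (34) is at most $\alpha/(2d)$ for such fields. Finally, fix $\delta=\min(\delta_0,\,t,\,t/(6C_2))$.

**4. Tameness.** By (33), outside an event of probability $P\le C\ell^de^{-c/g}$, both (35) and $|S_x-\hat h_x|\le\delta$ hold, the latter throughout $V\cap\Lambda_{\ell/2-1}$. At these sites

$$
|\psi_x|\le\delta+\frac\alpha{2d}|h_x-2d\tilde s_x|\le\frac\alpha{2d}\sum_{y\sim x}|\psi_y|+3\delta.
$$

For large $\ell$, (32) applies with $f=|\psi|$ and $t'=t$. So all spins in $B$ are tame with probability at least $1-P\ge1-g$.

**5. Agreement.** Choose a coupling of the two Gibbs measures which minimizes $\sum_{x\in V}\mathbb E|S_x-S'_x|$. It exists by compactness. Put $f_x=\mathbb E|S_x-S'_x|$.

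Resampling the pair at one site, from any coupling of the two conditional laws, gives another coupling of the Gibbs measures. It therefore cannot decrease $f_x$. Use (34) when both copies satisfy (35), and the trivial bound 2 otherwise. This gives (31) with $\epsilon=4P$.

Since $f=0$ on $\Lambda_{\ell/2}\setminus V$, (32) yields $f\le C(P+q^{\ell/2})$ on $\Lambda_1$.

Given the spins outside $B$, the two conditional laws in $B$ differ in total variation by at most $Cg^{-1}\sum_{y\in\Lambda_1\setminus B}|S_y-S'_y|$. The marginals on $B$ therefore differ by at most

$$
C\ell^dg^{-1}(P+q^{\ell/2}).
$$

Choose $C_1$ so that $q^{\ell/2}\le g^3$. For small $g_0$ the last expression is at most $g$, which proves the Lemma.

## Appendix C. Large scale factors in $d=2$

Choose the representatives $|m_\mu|\le\eta/2$ in (2). For $m\ne0$ and $|K_\mu|\le\pi$, uniformly in $\eta$, we have $G_m=O(|m|^{-2})$ and $\nabla_KG_m=O(|m|^{-3})$. Hence

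$$
\gamma_K:=\sum_{m\ne0}G_m=\gamma+O(1),\qquad\sum_{m\ne0}G_m^2=O(1).
$$

Comparison of the sum (3) with an integral gives $\gamma=\frac1{2\pi}\log\eta+O(1)$. The integrand of (2) is therefore

$$
\gamma_K+\frac1{G_0^{-1}+\gamma_K^{-1}}+O(1/\gamma).
$$

Replace $\gamma_K^{-1}$ by $\gamma^{-1}$ in the second term. Since $G_0^{-1}\ge4K^2/\pi^2$, the integral changes by

$$
O\Big(\gamma^{-2}\int\frac{d^2K}{(K^2+1/\gamma)^2}\Big)=O(1/\gamma).
$$

Replacing each $G_m$ in the first term by $(G_m^{-1}+\gamma^{-1})^{-1}$ also costs $O(1/\gamma)$. The sum over $m$ and the integral over $K$ now combine into a massive propagator on the fine lattice:

$$
\operatorname{tr}D=\int\frac{d^2k}{(2\pi)^2}\frac1{\hat k^2+1/(\eta^2\gamma)}+O(1/\gamma).
$$

We use the standard expansion

$$
\int\frac{d^2k}{(2\pi)^2}\frac1{\hat k^2+\epsilon}=\frac1{4\pi}\log\frac{32}\epsilon+O(\epsilon|\log\epsilon|).
$$

It gives $\operatorname{tr}D=\frac1{4\pi}\log(32\eta^2\gamma)+O(1/\gamma)$, and (29) follows.

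## References

[1] A.M. Polyakov, *Phys. Lett.* **B59** (1975) 79.

[2] P. Hasenfratz and F. Niedermayer, *Nucl. Phys.* **B414** (1994) 785; **B507** (1997) 399.

[3] M. Bartels, G. Mack and G. Palma, hep-lat/9912039.

[4] T. Balaban, *Commun. Math. Phys.* **167** (1995) 103.

[5] A. Goswami, arXiv:2204.08252; W. Dybalski, A. Stottmeister and Y. Tanimoto, arXiv:2403.09800.

[6] J. Bricmont, J.-R. Fontaine, J.L. Lebowitz, E.H. Lieb and T. Spencer, *Commun. Math. Phys.* **78** (1981) 545; A. Giuliani and S. Ott, arXiv:2302.07299.

[7] V. Kushnir and B. Rosenstein, cond-mat/9506060; see also cond-mat/9505144.

[8] R.B. Griffiths and P.A. Pearce, *Phys. Rev. Lett.* **41** (1978) 917; A.C.D. van Enter, R. Fernández and A.D. Sokal, *J. Stat. Phys.* **72** (1993) 879.

[9] M. D'Achille, A.C.D. van Enter and A. Le Ny, arXiv:2206.06990.

[10] J. Bricmont, A. Kupiainen and R. Lefevere, *Commun. Math. Phys.* **194** (1998) 359; R. Fernández, A. Le Ny and F. Redig, *J. Stat. Phys.* **111** (2003) 465.

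[11] K. Symanzik, *Nucl. Phys.* **B226** (1983) 205.

[12] J. van den Berg and C. Maes, *Ann. Probab.* **22** (1994) 749.

[13] J. Fröhlich, B. Simon and T. Spencer, *Commun. Math. Phys.* **50** (1976) 79.

[14] B. Rosenstein, hep-th/9503128.

[15] K.-O. Widman, *Manuscripta Math.* **5** (1971) 299.

[16] R.L. Dobrushin, *Theory Probab. Appl.* **15** (1970) 458; R.L. Dobrushin and E.A. Pechersky, *Lecture Notes in Math.* **1021** (1983) 97.
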